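\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\gq}{\gamma_q}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Pri}{\operatorname{Prim}}

\begin{document}
\title{Complete regularity of quotients by algebras of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma(X)$ be obtained from a topological space $X$ by identifying the points that no continuous real function separates. Lazar proved that its quotient topology is completely regular and paracompact when $X$ is locally compact and $\sigma$-compact. We prove this for all Lindel\"of spaces having a weak, slicewise, form of local compactness, and we establish a converse. The conclusion holds for all quotients of all products $X\times K$, $K$ compact Hausdorff, if and only if $Y=\gamma(X)$ is such a space. Equivalently, $Y$ is completely regular, $Y\times Y$ is Lindel\"of, and each continuous function on $Y\times Y$ is majorized by a continuous function of the form $f(y)+f(y')$. If $X$ is locally compact and $Y$ has a countable network, it suffices that $X$ be a union of fewer than $\bb$ compact sets, and the cardinal $\bb$ is best possible.
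\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

By the Dauns--Hofmann theorem, the centre of the multiplier algebra of a $C^*$-algebra $A$ is the algebra of bounded continuous functions on the primitive ideal space $\Pri(A)$. These functions need not separate points, so one is led to a quotient of $\Pri(A)$. The construction makes sense for every topological space $X$. Identify two points when all the functions in $C^b(X)$, the algebra of bounded continuous real functions, agree at them, and let $q:X\to\gamma(X)$ be the resulting map. The set $\gamma(X)$ carries the quotient topology $\tau_q$ and the weaker, completely regular, topology $\tau_{cr}$ induced by $C^b(X)$. Archbold and Somerset \cite{AS} raised the question of their equality. Lazar \cite[Theorem 2.6]{L} proved that if $X$ is locally compact and $\sigma$-compact then $\tau_{cr}=\tau_q$ and $\gamma(X)$ is paracompact. An example of Somerset, appended to \cite{L}, shows that local compactness alone is not enough.

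Lazar represented $\gamma(X)$ as a quotient of a locally compact $\sigma$-compact Hausdorff space. Hausdorff quotients of such spaces are called $k_\omega$-spaces, and they are paracompact by a theorem of Morita \cite[Theorem 1]{Mo}. Lazar and Somerset later studied their structure \cite{LS2}, and showed that the spaces $\gamma(\Pri(A))$ with $A$ separable are exactly the $k_\omega$-spaces whose compact subsets are metrizable \cite{LS1}. Other conditions under which all Hausdorff quotients are regular were given by MacDonald and Willard \cite{MW} and by Warrack \cite{W}. The latter settled the case of a first countable paracompact space: either its non-isolated points form a compact set, or they form a Lindel\"of set and the space is locally compact.

The hypothesis of Lazar's theorem survives multiplication by a compact Hausdorff space, and its proof applies to every quotient determined by a subalgebra of $C^b(X)$. Our purpose is to find all the spaces for which the theorem holds in this form. In Section \ref{S:slice} we introduce slicewise local compactness and prove that a Lindel\"of space with this property has only paracompact Hausdorff quotients (Theorem \ref{T:main}). This contains the theorems of Lazar and Morita, and uses neither of them. In Section \ref{S:stable} we show that the same condition, imposed on $\gamma(X)$, is both necessary and sufficient, and we express it in terms of continuous functions (Theorem \ref{T:char}). No countability or separation axiom is assumed of $X$ there. As in Tamano's characterization of paracompactness \cite{T}, the compact factor is an essential part of the statement; we do not claim a criterion for the equality $\tau_{cr}=\tau_q$ on one space $\gamma(X)$ taken in isolation.

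In Section \ref{S:count} the criterion is applied under countability assumptions. We get examples that are not $k$-spaces, and locally compact examples for which $\gamma(X)$ is not a $k_\omega$-space. We also determine how many compact sets are needed to form a locally compact space $X$ with $\tau_{cr}\neq\tau_q$ when $(\gamma(X),\tau_q)$ has a countable network.

The words compact and Lindel\"of imply no separation axiom, and $X$ is locally compact if the compact neighbourhoods of each point form a local base. Regular, completely regular, normal and paracompact spaces are Hausdorff. A space $Z$ is functionally Hausdorff if $C^b(Z)$ separates its points. We write $\gq(X)$ for $(\gamma(X),\tau_q)$. This space is functionally Hausdorff, and $\tau_{cr}=\tau_q$ precisely when it is completely regular. Given a family of sets $\W$, a set is \emph{$\W$-bounded} if finitely many members of $\W$ cover it. Standard facts are taken from \cite{E}; in particular, regular Lindel\"of spaces are paracompact. We also use Whitehead's theorem: if $\pi$ is a quotient map and $L$ is locally compact, then $\pi\times\mathrm{id}_L$ is a quotient map. See \cite{DK} for non-Hausdorff $L$.

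\section{Slicewise locally compact spaces}\label{S:slice}

A compact neighbourhood is bounded with respect to all open covers at once. We shall ask only for neighbourhoods that serve a family of covers indexed by the space itself, or by $\N$.

\begin{defn}\label{D:slice}
A space $X$ is \emph{slicewise locally compact} if for every open $O\subset X$, every $x\in O$ and every open cover $\W$ of $O\times X$ there is a neighbourhood $V$ of $x$ such that each slice $V\times\{t\}$, $t\in X$, is $\W$-bounded.

It has \emph{property $(\sigma)$} if for every open $O\subset X$, every $x\in O$ and every sequence $\{\U_n\}$ of open covers of $O$ there is a neighbourhood of $x$ that is $\U_n$-bounded for all $n$.
\end{defn}

Locally compact spaces have both properties. So do Lindel\"of spaces in which all $G_\delta$ sets are open. Indeed, cover $\{x\}\times X$ by countably many open rectangles that meet it and lie in members of $\W$, and let $V$ be the intersection of their first sides; property $(\sigma)$ is immediate. If $X$ is regular, slicewise local compactness has to be checked only for $O=X$: take a closed neighbourhood $N\subset O$ of $x$, add $(X\setminus N)\times X$ to $\W$, and intersect the resulting $V$ with $N$.

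For completely regular Lindel\"of spaces, $(\sigma)$ is a form of the countable neighbourhood property of Barr, Kennison and Raphael \cite{BKR}, and of the $\sigma$-property of $C(X)$ studied by Hager \cite{H}. We shall not need these reformulations.

We begin with three lemmas.

\begin{lem}\label{L:rect}
Let $\W$ be a family of open rectangles in $X\times X$. If $E\times F$ is $\W$-bounded, there are open sets $E'\supset E$ and $F'\supset F$ such that $E'\times F'$ is $\W$-bounded.
\end{lem}

\begin{proof}
Suppose that $U_i\times V_i\in\W$, $1\le i\le k$, cover $E\times F$. For $e\in E$ let $U(e)$ be the intersection of the sets $U_i$ that contain $e$, and define $V(f)$ for $f\in F$ likewise. If $(e,f)\in U_i\times V_i$ then $U(e)\times V(f)\subset U_i\times V_i$. So $E':=\bigcup_{e\in E}U(e)$ and $F':=\bigcup_{f\in F}V(f)$ will do.
\end{proof}

\begin{lem}\label{L:square}
A Lindel\"of slicewise locally compact space $X$ satisfies the following condition.
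\begin{itemize}
\item[(R)] For each open cover $\W$ of $X\times X$ there is an increasing open cover $\{U_n\}$ of $X$ such that every $U_n\times U_n$ is $\W$-bounded.
\end{itemize}
Conversely, if \textup{(R)} holds then $X\times X$ is Lindel\"of, and if $X$ is also regular then it is slicewise locally compact.
\end{lem}

\begin{proof}
Replace $\W$ by the cover consisting of the open rectangles $U\times V$ such that each of $U\times V$ and $V\times U$ lies in a member of $\W$. The new cover is symmetric. By hypothesis there is an increasing open cover $\{V_n\}$ of $X$ with all the slices $V_n\times\{t\}$ $\W$-bounded. For $x\in X$ choose $n(x)$ with $x\in V_{n(x)}$. Lemma \ref{L:rect} provides an open set $G_x$ such that $x\in G_x\subset V_{n(x)}$ and $V_{n(x)}\times G_x$ is $\W$-bounded. If $n(x)\le n(y)$ then $G_x\times G_y\subset V_{n(y)}\times G_y$, so $G_x\times G_y$ is $\W$-bounded. By symmetry this is true for all $x,y$. Take a countable subcover $\{G_{x_j}\}$ and put $U_n:=\bigcup_{j\le n}G_{x_j}$.

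Conversely, the squares $U_n\times U_n$ cover $X\times X$, so $\W$ has a countable subcover. Moreover each slice $U_k\times\{t\}$ lies in one of these squares. This verifies Definition \ref{D:slice} for $O=X$, which suffices when $X$ is regular.
\end{proof}

\begin{lem}\label{L:sigma}
If a slicewise locally compact space $X$ admits a continuous map $\pi$ onto a non-compact Lindel\"of Hausdorff space $Z$, then $X$ has $(\sigma)$. Consequently every Lindel\"of slicewise locally compact Hausdorff space has $(\sigma)$.
\end{lem}

\begin{proof}
Since $Z$ is not countably compact, it has an infinite closed discrete subset $\{z_n\}$. The sets $T_n:=\pi^{-1}(Z\setminus\{z_m\mid m\ne n\})$ form an open cover of $X$. Given open covers $\U_n$ of $O$, put
\[
\W:=\{U\times T_n\mid n\in\N,\ U\in\U_n\}.
\]
A point $t\in\pi^{-1}(z_n)$ belongs to no $T_m$ with $m\neq n$. Hence if $V\times\{t\}$ is $\W$-bounded then $V$ is $\U_n$-bounded, and $(\sigma)$ follows. For the last assertion use the identity map, noting that compact Hausdorff spaces are locally compact.
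\end{proof}

We come to the main result of this section. The last step of its proof adapts the familiar inductive proof that $k_\omega$-spaces are normal. In place of the compact sets of that proof, which may not exist here, we use closed sets that depend on the pair to be separated.

\begin{thm}\label{T:main}
Let $X$ be Lindel\"of and slicewise locally compact. Then every Hausdorff quotient of $X$ is Lindel\"of, paracompact and slicewise locally compact. In particular, $\tau_{cr}=\tau_q$ and $\gamma(X)$ is paracompact.
\end{thm}

\begin{proof}
Let $\pi:X\to Z$ be a quotient map onto a Hausdorff space. Clearly $Z$ is Lindel\"of. There is nothing to prove if $Z$ is compact, so by Lemma \ref{L:sigma} we may assume that $X$ has $(\sigma)$.

\emph{Step 1. If $G\subset Z$ is open and $\pi(x)\in G$, then $x$ has a neighbourhood $V$ with $\overline{\pi(V)}\subset G$.}

Put $O:=\pi^{-1}(G)$. Cover $O\times X$ by $O\times O$ and the rectangles $\pi^{-1}(U)\times\pi^{-1}(U')$, where $U\subset G$ and $U'$ are disjoint open subsets of $Z$. Let $V$ be given by Definition \ref{D:slice}. Suppose $z=\pi(t)\notin G$. Then $V\times\{t\}$ is covered by finitely many rectangles $\pi^{-1}(U_i)\times\pi^{-1}(U_i')$ with $z\in U_i'$. The neighbourhood $\bigcap_iU_i'$ of $z$ misses $\pi(V)$.

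\emph{Step 2. Let $\W$ be an open cover of $Z\times Z$. Then $Z$ satisfies \textup{(R)} for $\W$. Moreover, there is an increasing sequence of closed sets $F_n\subset Z$ such that each $F_n\times F_n$ is $\W$-bounded and the sets $\Int\pi^{-1}(F_n)$ cover $X$.}

We may suppose that $\W$ consists of rectangles. Lemma \ref{L:square}, applied to the inverse image of $\W$, gives an increasing open cover $\{U_n\}$ of $X$ with $\pi(U_n)\times\pi(U_n)$ $\W$-bounded. By Lemma \ref{L:rect} there are open sets $G_n\supset\pi(U_n)$ with $G_n\times G_n$ $\W$-bounded. Put $H_n:=\bigcap_{m\ge n}G_m$. For $k>n$ the set
\[
\pi^{-1}(H_n)\cap U_k=U_k\cap\bigcap_{n\le m<k}\pi^{-1}(G_m)
\]
is open. Since $\pi$ is a quotient map, $H_n$ is open. The sets $H_n$ increase and cover $Z$, which proves (R). By Step 1, $X$ has a countable open cover $\{V_j\}$ such that each $\overline{\pi(V_j)}$ lies in some $H_n$. Take $F_n:=\bigcup_{j\le n}\overline{\pi(V_j)}$.

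\emph{Step 3. For disjoint closed sets $A,B\subset Z$ there are an increasing open cover $\{U_n(A,B)\}$ of $X$ and closed sets $E_n(A,B)\subset Z$ such that}
\[
A\subset E_n(A,B)\subset Z\setminus B,\qquad \pi^{-1}(A)\cap U_n(A,B)\subset\Int\pi^{-1}(E_n(A,B)).
\]

Apply Step 2 to the cover of $Z\times Z$ formed by $(Z\setminus A)\times Z$, $Z\times(Z\setminus B)$ and all the open rectangles that miss the diagonal. The set $(A\cap F_n)\times(B\cap F_n)$ is covered by finitely many rectangles of the last kind. Lemma \ref{L:rect}, applied to these rectangles, yields disjoint open sets $G\supset A\cap F_n$ and $G'\supset B\cap F_n$. Set
\[
U_n(A,B):=\Int\pi^{-1}(F_n),\qquad E_n(A,B):=A\cup(F_n\setminus G').
\]
The first pair of inclusions is clear. The open set $\pi^{-1}(G)\cap U_n(A,B)$ contains $\pi^{-1}(A)\cap U_n(A,B)$ and is mapped into $F_n\setminus G'$, which gives the remaining one.

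\emph{Step 4. $Z$ is normal.}

Fix a choice of the sets of Step 3 for every ordered pair of disjoint closed sets. Let $(C_0,C_1)$ be such a pair. Let $\mathcal P$ be the smallest family of pairs that contains $(C_0,C_1)$ and, together with $(A,B)$, contains $(B,E_n(A,B))$ for all $n$. This family is countable. By $(\sigma)$, each point of $X$ has an open neighbourhood that is bounded for all the covers $\{U_n(A,B)\}_n$, $(A,B)\in\mathcal P$. As $X$ is Lindel\"of, it has an increasing open cover $\{V_k\}_{k\ge0}$ such that for every $k$ and every $(A,B)\in\mathcal P$ we have $V_k\subset U_n(A,B)$ for some $n$.

Given $(C_k,C_{k+1})\in\mathcal P$, choose $n$ with $V_k\subset U_n(C_k,C_{k+1})$ and put $C_{k+2}:=E_n(C_k,C_{k+1})$. Then $(C_{k+1},C_{k+2})\in\mathcal P$, and for all $k$
\[
C_k\subset C_{k+2},\qquad C_k\cap C_{k+1}=\emptyset,\qquad \pi^{-1}(C_k)\cap V_k\subset\Int\pi^{-1}(C_{k+2}).
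\]
By the first two relations, $\bigcup_jC_{2j}$ and $\bigcup_jC_{2j+1}$ are disjoint. If $\pi(x)\in C_j$, choose $k\ge j$ of the same parity as $j$ with $x\in V_k$; then $\pi^{-1}(C_{k+2})$ is a neighbourhood of $x$. So both unions have open inverse images, and therefore they are open. They contain $C_0$ and $C_1$ respectively.

Being normal and Lindel\"of, $Z$ is paracompact. It is slicewise locally compact by Step 2 and Lemma \ref{L:square}. The last assertion is the case $Z=\gq(X)$.
\end{proof}

\section{Stable spaces}\label{S:stable}

\begin{defn}
A space $X$ will be called \emph{stable} if $\tau_{cr}=\tau_q$ on $\gamma(X')$ whenever $K$ is a compact Hausdorff space and $X'$ is a quotient of $X\times K$.
\end{defn}

The spaces $\gq(X')$ that occur here are exactly the functionally Hausdorff quotients of $X\times K$, that is, the quotients determined by subalgebras of $C^b(X\times K)$. Stability means that all of them are completely regular. By Whitehead's theorem, the stable spaces form the largest class on which $\tau_{cr}=\tau_q$ and which is closed under quotients and under products with compact Hausdorff spaces. Of the next three lemmas, the first gives the sufficiency of our condition and the other two its necessity.

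\begin{lem}\label{L:product}
Let $Y$ be a Lindel\"of slicewise locally compact Hausdorff space, and let $L$ be locally compact and $\sigma$-compact. Then $Y\times L$ is Lindel\"of and slicewise locally compact.
\end{lem}

\begin{proof}
Write $L=\bigcup_kL_k$ with $L_k$ compact. Each $Y\times L_k$ is Lindel\"of, hence so is $Y\times L$. Let $O\subset Y\times L$ be open, $(y,l)\in O$, and let $\W$ be an open cover of $O\times(Y\times L)$. Choose an open set $G\ni y$ and a compact neighbourhood $N$ of $l$ with $G\times N\subset O$. Let $\W_k$ consist of the open sets $R\subset G\times Y$ for which
\[
\{(u,a,v,b)\mid (u,v)\in R,\ a\in N,\ b\in L_k\}
\]
is $\W$-bounded. By the tube lemma, $\W_k$ covers $G\times Y$. Hence the family $\U_k$ of the open sets $V\subset G$ all of whose slices $V\times\{t\}$, $t\in Y$, are $\W_k$-bounded covers $G$. By Lemma \ref{L:sigma}, $y$ has a neighbourhood $V$ that is $\U_k$-bounded for every $k$. Then $(V\times N)\times\{(t,b)\}$ is $\W$-bounded for every $(t,b)\in Y\times L$.
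\end{proof}

\begin{lem}\label{L:lindelof}
A functionally Hausdorff stable space $Y$ is Lindel\"of.
\end{lem}

\begin{proof}
Let $K$ be compact Hausdorff and let $Z$ be a functionally Hausdorff quotient of $Y\times K$. We claim that $Z$ is normal. It is completely regular, so collapsing a non-empty closed set $A\subset Z$ to a point produces another functionally Hausdorff quotient of $Y\times K$. The regularity of that quotient separates $A$ from each closed set disjoint from it.

In particular $Y$ is completely regular and $Y\times\beta Y$ is normal. By Tamano's theorem \cite{T}, these two properties imply that $Y$ is paracompact. Suppose that it is not Lindel\"of. Then it has an uncountable locally finite family of non-empty open sets, hence a closed discrete set of distinct points $\{y_\alpha\mid\alpha<\omega_1\}$.

Let $K:=[0,\omega_1]\times[0,\omega]$ and let $P:=K\setminus\{(\omega_1,\omega)\}$ be the Tychonoff plank, which is not normal. Cover $P$ by compact open subsets $P_\alpha$, $\alpha<\omega_1$. The set $E:=\bigcup_\alpha\{y_\alpha\}\times P_\alpha$ is closed in $Y\times K$, and its projection onto $P$ is open. Let $Z$ be the quotient of $Y\times K$ obtained by identifying the points of $E$ that have the same second coordinate. The continuous functions that vanish on $E$, together with those that depend only on the second coordinate, separate the points of $Z$. So $Z$ is normal. But the image of $E$ is a closed subspace homeomorphic to $P$, a contradiction.
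\end{proof}

\begin{lem}\label{L:cross}
Let $M$ be a product of copies of $[0,1]$, let $p:Y\to M$ be continuous, and put $S:=p(Y)$. Let $D\subset M\times M$ be a closed set disjoint from $S\times S$. If every functionally Hausdorff quotient of $Y\times M\times[0,1]$ is regular, then each $y_0\in Y$ has a neighbourhood $V$ with $(\overline{p(V)}\times S)\cap D=\emptyset$.
\end{lem}

\begin{proof}
Define $\pi:Y\times M\times[0,1]\to M\times M\times[0,1]$ by
\[
\pi(y,m,t):=\bigl((1-t)p(y)+tm,\ tp(y)+(1-t)m,\ t(1-t)\bigr).
\]
The last coordinate vanishes only for $t=0,1$, and
\[
\pi(y,m,0)=(p(y),m,0),\qquad \pi(y,m,1)=(m,p(y),0).
\]
Let $Z$ be the range of $\pi$ with the quotient topology. This is finer than the subspace topology, so $Z$ is functionally Hausdorff, hence regular. Put
\[
A:=\{(m,s,0)\mid s\in S,\ (m,s)\in D\},\qquad B:=\pi(\{y_0\}\times M\times\{0\}).
\]
Since $D$ misses $S\times S$, we have $\pi^{-1}(A)=\{(y,m,1)\mid (m,p(y))\in D\}$. Thus $A$ is closed in $Z$ and disjoint from the compact set $B$. Choose disjoint open sets $G\supset B$ and $G'\supset A$ in $Z$. By the tube lemma, $y_0$ has a neighbourhood $V$ with $\pi(V\times M\times\{0\})\subset G$.

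Suppose $(m,p(y))\in D$ for some $m\in\overline{p(V)}$ and $y\in Y$. Then $\pi(y,m,1)\in G'$, so by continuity $\pi(y,p(v),1)\in G'$ for some $v\in V$. However, $\pi(y,p(v),1)=\pi(v,p(y),0)\in G$, a contradiction.
\end{proof}

\begin{thm}\label{T:char}
Let $X$ be a topological space and $Y:=\gq(X)$. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ is stable;
\item[(ii)] if $L$ is locally compact and $\sigma$-compact and $X'$ is a quotient of $X\times L$, then $\tau_{cr}=\tau_q$ on $\gamma(X')$ and $\gamma(X')$ is paracompact;
\item[(iii)] $Y$ is Lindel\"of and slicewise locally compact;
\item[(iv)] $Y$ is completely regular, $Y\times Y$ is Lindel\"of, and for every continuous $h:Y\times Y\to\mathbb R$ there is a continuous $f:Y\to\mathbb R$ such that
\[
h(y,y')\le f(y)+f(y')\qquad (y,y'\in Y).
\]
\end{itemize}
They hold whenever $X$ is Lindel\"of and slicewise locally compact. If $Y\times Y$ is Lindel\"of, for instance if $X$ is $\sigma$-compact or second countable, they are also equivalent to:
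\begin{itemize}
\item[(v)] $\tau_{cr}=\tau_q$ on $\gamma(X')$ for every quotient $X'$ of $X\times[0,1]$.
\end{itemize}
\end{thm}

\begin{proof}
(iii)$\Rightarrow$(ii). Let $\pi$ be the quotient map of $X\times L$ onto $Z:=\gq(X')$. As $Z$ is functionally Hausdorff, $\pi(x,l)$ depends only on $q(x)$ and $l$. So $\pi=\rho\circ(q\times\mathrm{id}_L)$ for a map $\rho:Y\times L\to Z$. By Whitehead's theorem $\rho$ is continuous, and then it is a quotient map because $\pi$ is. Lemma \ref{L:product} and Theorem \ref{T:main} show that $Z$ is paracompact, hence completely regular.

(ii)$\Rightarrow$(i) and (i)$\Rightarrow$(v) are trivial.

(i)$\Rightarrow$(iii). The quotient $Y$ of $X$ is stable. So it is completely regular, and it is Lindel\"of by Lemma \ref{L:lindelof}. It remains to verify Definition \ref{D:slice} for $O=Y$. Let $y_0\in Y$ and let $\W$ be an open cover of $Y\times Y$. After a refinement we may suppose that $\W$ consists of rectangles
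\[
\{f_i>0\}\times\{g_i>0\},\qquad i\in J,
\]
with $f_i,g_i:Y\to[0,1]$ continuous. All these functions together define a map $p:Y\to M:=([0,1]^2)^J$. Let $W_i$ be the open set of the pairs $(m,m')\in M\times M$ such that the $f_i$-coordinate of $m$ and the $g_i$-coordinate of $m'$ are positive. The closed set $D:=(M\times M)\setminus\bigcup_iW_i$ misses $p(Y)\times p(Y)$. Let $V$ be the neighbourhood of $y_0$ given by Lemma \ref{L:cross}. For $t\in Y$ the compact set $\overline{p(V)}\times\{p(t)\}$ is covered by finitely many of the $W_i$. Hence $V\times\{t\}$ is $\W$-bounded.

(v)$\Rightarrow$(iii), when $Y\times Y$ is Lindel\"of. Now $Y$ is Lindel\"of, and it is completely regular by (v). In the preceding paragraph $J$ can be taken countable. By the Hahn--Mazurkiewicz theorem there is then a continuous surjection $\varphi:[0,1]\to M\times[0,1]$. The map $\mathrm{id}_Y\times\varphi$ is closed, so $Y\times M\times[0,1]$ is a quotient of $Y\times[0,1]$, and hence of $X\times[0,1]$. Thus (v) supplies the hypothesis of Lemma \ref{L:cross}, and the same argument applies.

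(iii)$\Rightarrow$(iv). By Theorem \ref{T:main}, $Y$ is paracompact. By Lemma \ref{L:square}, it satisfies (R) and $Y\times Y$ is Lindel\"of. Apply (R) to the cover by the sets $\{h<k\}$, $k\in\N$. We get an increasing open cover $\{U_n\}$ of $Y$ and constants $0\le c_1\le c_2\le\cdots$ with $h\le c_n$ on $U_n\times U_n$. Let $\{\psi_n\}$ be a locally finite partition of unity with $\psi_n=0$ off $U_n$, and put $f:=\sum_nc_n\psi_n$. If $n(y)$ is the least $n$ with $y\in U_n$ then $f(y)\ge c_{n(y)}$. Therefore
\[
h(y,y')\le\max(c_{n(y)},c_{n(y')})\le f(y)+f(y').
\]

(iv)$\Rightarrow$(iii). The space $Y\times Y$ is paracompact. Given an open cover $\W$ of it, choose a countable subcover $\{W_n\}$ and a locally finite partition of unity $\{\psi_n\}$ with $\psi_n=0$ off $W_n$. For $h:=\sum_nn\psi_n$ each set $\{h<k\}$ is $\W$-bounded. If $f$ is as in (iv), the sets $U_n:=\{f<n\}$ verify (R), and Lemma \ref{L:square} gives (iii).

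Finally, if $X$ is Lindel\"of and slicewise locally compact then (iii) holds by Theorem \ref{T:main}.
\end{proof}

\begin{rem}
No single compact Hausdorff space $K$ can test the stability of all spaces. Given $K$, let $\kappa$ be an uncountable regular cardinal greater than the weight $w(K)$. The ordinal space $X=[0,\kappa)$ is not Lindel\"of, so it is not stable. Yet every Hausdorff quotient of $T:=X\times K$ is normal.

Indeed, $X$ is normal and its open covers of cardinality at most $w(K)$ have finite subcovers, so $T$ is normal by a theorem of Morita \cite{Mo2}. It therefore suffices to show that a quotient map $\pi$ of $T$ onto a Hausdorff space is closed. Let $F\subset T$ be closed and let $u$ be in the closure of $\pi^{-1}(\pi(F))$. Then $u\in\overline E$ for some $E\subset\pi^{-1}(\pi(F))$ of cardinality less than $\kappa$. Subsets of $T$ of that size have compact closure, so $\pi(E)\subset\pi(F_0)$ for a compact $F_0\subset F$. Hence $\pi(u)\in\pi(F)$.

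We do not know whether (v) implies stability for every Lindel\"of space $X$.
\end{rem}

\section{Countability conditions}\label{S:count}

For several natural classes of spaces the criterion of Theorem \ref{T:char} reduces to property $(\sigma)$. Call a subset of $Y$ \emph{relatively compact} if it is bounded for every open cover of $Y$. In a regular space such a set has compact closure.

\begin{lem}\label{L:relcomp}
Suppose that $Y$ has $(\sigma)$.
\begin{itemize}
\item[(a)] If $Y$ is a union of countably many relatively compact sets, then it is Lindel\"of and slicewise locally compact.
\item[(b)] If $\{E_n\}$ is a sequence of subsets of $Y$ and each neighbourhood of a point $y$ contains some $E_n$, then some $E_n$ is relatively compact.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $Y=\bigcup_kE_k$ with $E_k$ relatively compact. Clearly $Y$ is Lindel\"of. Let $\W$ be a cover of $O\times Y$ by open rectangles. For $y\in O$ the set $\{y\}\times E_k$ is $\W$-bounded. So, by Lemma \ref{L:rect}, the open sets $U\subset O$ with $U\times E_k$ $\W$-bounded form a cover $\U_k$ of $O$. A set that is $\U_k$-bounded for all $k$ has $\W$-bounded slices.

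(b) Otherwise choose open covers $\U_n$ of $Y$ such that $E_n$ is not $\U_n$-bounded. No neighbourhood of $y$ is bounded for all of them.
\end{proof}

\begin{prop}\label{P:special}
A $\sigma$-compact space $X$ is stable if and only if $\gq(X)$ has $(\sigma)$. A first countable Lindel\"of space $X$ is stable if and only if $\gq(X)$ is a $k_\omega$-space.
\end{prop}

\begin{proof}
Put $Y:=\gq(X)$. If $X$ is stable then $Y$ is regular and has $(\sigma)$, by Theorem \ref{T:char} and Lemma \ref{L:sigma}. Together with Lemma \ref{L:relcomp}(a) this proves the first assertion.

Let $X$ be stable, first countable and Lindel\"of. Applying Lemma \ref{L:relcomp}(b) to the images of the members of a countable local base, we see that each $x\in X$ has an open neighbourhood $B$ with $\overline{q(B)}$ compact. Countably many such sets $B_j$ cover $X$. A subset of $Y$ whose trace on each $\overline{q(B_j)}$ is relatively open has an open inverse image in $X$. Thus $Y$ is a quotient of the topological sum of the compact spaces $\overline{q(B_j)}$. Conversely, a $k_\omega$-space satisfies condition (iii) of Theorem \ref{T:char} by Theorem \ref{T:main}.
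\end{proof}

Without first countability there are many more stable spaces.

\begin{exa}\label{E:ideal}
Let $\I$ be a proper ideal of subsets of $\N$ that contains the finite sets. Let $Y_\I:=\N\cup\{\infty\}$, where the points of $\N$ are isolated and the neighbourhoods of $\infty$ are the complements of the members of $\I$. Property $(\sigma)$ says here that for each sequence $\{U_n\}$ of neighbourhoods of $\infty$ there is a neighbourhood $V$ with all the sets $V\setminus U_n$ finite. In other words, $Y_\I$ is stable exactly when $\I$ is a P-ideal. For the P-ideal of the sets of density zero we get a countable non-discrete stable space all of whose compact subsets are finite. It is not a $k$-space.
\end{exa}

For a locally compact $\sigma$-compact space $X$, the space $\gq(X)$ is a $k_\omega$-space \cite[Proposition 2.4 and Lemma 2.5]{L}. The next example shows that Theorem \ref{T:char} goes further even among locally compact spaces. Recall that $\bb$ is the least cardinality of a family of functions $\N\to\N$ that is not eventually dominated by one function, and that $\aleph_1\le\bb\le2^{\aleph_0}$.

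\begin{exa}\label{E:gap}
Consider a Hausdorff gap. This is a pair of families $\{A_\alpha\}$, $\{B_\alpha\}$, $\alpha<\omega_1$, of infinite subsets of $\N$, increasing modulo finite sets, such that all the sets $A_\alpha\cap B_\beta$ are finite and no set almost contains every $B_\alpha$ while being almost disjoint from every $A_\alpha$. Let $\I$ consist of the sets that are almost disjoint from every $B_\alpha$.

The gap can be chosen so that $\I$ is a P-ideal. If $\bb>\aleph_1$ any gap will do: given $I_n\in\I$, let $g$ eventually dominate the functions $n\mapsto\max(\{1\}\cup(I_n\cap B_\alpha))$; then $\bigcup_n(I_n\setminus[1,g(n)])\in\I$. If $\bb=\aleph_1$ then the tower number is $\aleph_1$ too. In that case Nyikos and Vaughan \cite{NV} constructed a tight gap, that is, one for which each member of $\I$ is almost contained in some $A_\alpha$.

Let $X:=\N\cup\{a_\alpha\mid\alpha<\omega_1\}$. The points of $\N$ are isolated, and a basic neighbourhood of $a_\alpha$ consists of $a_\alpha$ and a cofinite subset of $B_\alpha$. This space is locally compact. No two of the points $a_\alpha$ have disjoint neighbourhoods, and $\gq(X)=Y_\I$. So $X$ is stable. If $Y_\I$ were a $k_\omega$-space, each of its compact sets would lie in a member of one fixed sequence of compact sets. Some compact set $C$ would then contain uncountably many of the $B_\alpha$, and so almost contain all of them. Each $A_\alpha$ is closed and discrete, so $C\cap A_\alpha$ would be finite, contrary to the definition of a gap.
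\end{exa}

We now relax the $\sigma$-compactness in Lazar's theorem in terms of the number of compact sets. A network is a family of sets of which every open set is a union.

\begin{thm}\label{T:b}
Let $X$ be a locally compact space that is a union of fewer than $\bb$ compact sets. If $\gq(X)$ has a countable network then $X$ is stable; in particular $\tau_{cr}=\tau_q$ and $\gamma(X)$ is paracompact. On the other hand, there is a locally compact $T_1$ space $X$, a union of $\bb$ compact sets, such that $\gamma(X)$ is countable and $\tau_{cr}\ne\tau_q$.
\end{thm}

\begin{proof}
We may suppose that $X$ is covered by the interiors of fewer than $\bb$ compact sets $K_\alpha$. Every subspace of $Y:=\gq(X)$ is Lindel\"of. We show first that $Y$ has $(\sigma)$.

Let $O\subset Y$ be open. Each $O\cap q(K_\alpha)$ is locally compact and Lindel\"of, so it is covered by the relative interiors of countably many compact subsets. Let $\mathcal C$ be the family of all the compact sets chosen in this way. Then $|\mathcal C|<\bb$, and a subset of $O$ is open in $Y$ as soon as its trace on each $C\in\mathcal C$ is relatively open. Let $y\in O$ and let $\U_n$ be open covers of $O$. For each $n$ choose an increasing open cover $\{U_{n,i}\}_i$ of $O$ by $\U_n$-bounded sets containing $y$. For $C\in\mathcal C$ choose $g_C:\N\to\N$ with $C\subset U_{n,g_C(n)}$, and let $g$ eventually dominate every $g_C$. Put $V:=\bigcap_nU_{n,g(n)}$. Each $C\in\mathcal C$ lies in all but finitely many of the sets $U_{n,g(n)}$, so $V$ is open. It contains $y$ and is $\U_n$-bounded for all $n$.

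Apply Lemma \ref{L:relcomp}(b) to the members of a countable network that contain a given point. It shows that the relatively compact members of the network cover $Y$. By Lemma \ref{L:relcomp}(a) and Theorem \ref{T:char}, $X$ is stable.

For the example, let $\{g_\alpha\mid\alpha<\bb\}$ be a family in $\N^\N$ that is not eventually dominated, and set $R_\alpha:=\{(n,i)\in\N^2\mid i\le g_\alpha(n)\}$. Let
\[
X:=\N^2\cup\{c_n\mid n\in\N\}\cup\{a_\alpha\mid\alpha<\bb\}.
\]
The points of $\N^2$ are isolated. A basic neighbourhood of $c_n$ consists of $c_n$ and a cofinite subset of $\{n\}\times\N$, and one of $a_\alpha$ consists of $a_\alpha$ and a cofinite subset of $R_\alpha$. All these neighbourhoods are compact. Each $R_\alpha$ contains $\N\times\{1\}$, so the points $a_\alpha$ are identified by $q$ and $\gamma(X)$ is countable. The basic neighbourhoods of the other points are open and closed, so no further identifications occur. Hence $\{q(c_n)\mid n\in\N\}$ is $\tau_q$-closed. If it were $\tau_{cr}$-closed, there would be $f\in C^b(X)$ with $f(c_n)=1$ and $f(a_\alpha)=0$ for all $n$ and $\alpha$. Choose $g(n)$ with $f(n,g(n))>1/2$. For some $\alpha$ we have $g(n)\le g_\alpha(n)$ infinitely often. The corresponding points $(n,g(n))$ converge to $a_\alpha$, a contradiction.
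\end{proof}

\begin{rem}
Theorem \ref{T:b} applies to $X=\Pri(A)$ when $\gq(X)$ has a countable network and the $C^*$-algebra $A$ has an approximate unit $\{e_\lambda\}$ of cardinality less than $\bb$. Indeed, the sets $\{P\mid\|e_\lambda+P\|\ge1/2\}$ cover $\Pri(A)$, and they are compact by \cite[Proposition 3.3.7]{Di}.
\end{rem}

The results of this section might suggest that $(\sigma)$ could replace slicewise local compactness in Theorem \ref{T:char}. Under the continuum hypothesis it cannot.

\begin{exa}
Assume the continuum hypothesis. Sierpi\'nski's construction gives an uncountable set $S=-S\subset\mathbb R$ that meets every measurable set of positive measure and has a countable intersection with every null set. Let $\mathcal D$ be the family of the measurable sets that have right density $1$ at each of their points, and let $Y$ be $S$ with the base $\{E\cap S\mid E\in\mathcal D\}$. This topology is finer than Sorgenfrey's. So $Y=\gq(Y)$, and $\{(s,-s)\mid s\in S\}$ is closed and discrete in $Y\times Y$. By Theorem \ref{T:char}, $Y$ is not stable.

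The space $Y$ is hereditarily Lindel\"of. Indeed, any family $\{E_j\}\subset\mathcal D$ has a countable subfamily whose union $E$ makes every $E_j\setminus E$ null. All the points of $\bigcup_jE_j$ are right density points of $E$. By Lebesgue's density theorem those outside $E$ form a null set, and only countably many of them belong to $S$.

To verify $(\sigma)$, let $x\in O$ and let $\U_n$ be open covers of $O$. We may assume $O=E\cap S$ with $E\in\mathcal D$. For each $n$ choose an increasing sequence $\{E_{n,i}\}_i$ in $\mathcal D$ whose traces on $S$ contain $x$, are $\U_n$-bounded and cover $O$. The set $E\setminus\bigcup_iE_{n,i}$ misses $S$, so it is null. Since also $E_{n,1}$ has right density $1$ at $x$, there is $i(n)$ such that, with $\mu$ denoting Lebesgue measure,
\[
\mu\bigl([x,x+r]\cap(E\setminus E_{n,i(n)})\bigr)\le2^{-n}r\qquad(0<r\le1).
\]
By dominated convergence, $F:=E\cap\bigcap_nE_{n,i(n)}$ has right density $1$ at $x$. The points of $F$ at which $F$ has right density $1$ form a member of $\mathcal D$. Its trace on $S$ is a neighbourhood of $x$ that is $\U_n$-bounded for every $n$.
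\end{exa}

\begin{thebibliography}{99}

\bibitem{AS} R. J. Archbold and D. W. B. Somerset, \emph{Quasi-standard $C^*$-algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{107} (1990), 349--360.

\bibitem{BKR} M. Barr, J. F. Kennison and R. Raphael, \emph{Searching for absolute $\mathcal{CR}$-epic spaces}, Canad. J. Math. \textbf{59} (2007), 465--487.

\bibitem{DK} B. J. Day and G. M. Kelly, \emph{On topological quotient maps preserved by pullbacks or products}, Proc. Cambridge Philos. Soc. \textbf{67} (1970), 553--558.

\bibitem{Di} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{E} R. Engelking, \emph{General topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{H} A. W. Hager, \emph{The $\sigma$-property in $C(X)$}, Comment. Math. Univ. Carolin. \textbf{57} (2016), 231--239.

\bibitem{L} A. J. Lazar, \emph{Quotient spaces determined by algebras of continuous functions}, Israel J. Math. \textbf{179} (2010), 145--155.

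\bibitem{LS1} A. J. Lazar and D. W. B. Somerset, \emph{Glimm spaces of separable $C^*$-algebras}, arXiv:1509.06140.

\bibitem{LS2} A. J. Lazar and D. W. B. Somerset, \emph{Pure quotients and Morita's theorem for $k_\omega$-spaces}, arXiv:2108.05202.

\bibitem{MW} S. MacDonald and S. Willard, \emph{Domains of paracompactness and regularity}, Canad. J. Math. \textbf{24} (1972), 1079--1085.

\bibitem{Mo} K. Morita, \emph{On decomposition spaces of locally compact spaces}, Proc. Japan Acad. \textbf{32} (1956), 544--548.

\bibitem{Mo2} K. Morita, \emph{Paracompactness and product spaces}, Fund. Math. \textbf{50} (1962), 223--236.

\bibitem{NV} P. J. Nyikos and J. E. Vaughan, \emph{On first countable, countably compact spaces. I. $(\omega_1,\omega_1^*)$-gaps}, Trans. Amer. Math. Soc. \textbf{279} (1983), 463--469.

\bibitem{T} H. Tamano, \emph{On paracompactness}, Pacific J. Math. \textbf{10} (1960), 1043--1047.

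\bibitem{W} B. Warrack, \emph{Regular quotients of metric spaces}, Canad. Math. Bull. \textbf{18} (1975), no.~4.

\end{thebibliography}

\end{document}
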